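\documentclass[a4paper,10pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Ombar}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\na}{\nabla}
\newcommand{\Lap}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Tmax}{T_{max}}
\newcommand{\norm}[2][\infty]{\|#2\|_{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Universal bounds and rough initial data in a two-dimensional parabolic
chemotaxis system with singular sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
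\maketitle

\begin{abstract}
We study the chemotaxis system
\[
 \begin{cases}
  u_t=\Lap u-\chi\na\cdot(\frac uv\na v)\\
  v_t=\Lap v-v+u
 \end{cases}
\]
with arbitrary $\chi>0$ in a smooth bounded planar domain, which need not be convex.
We prove that after any positive waiting time every positive solution of mass $m$ satisfies
$m/C\le u\le Cm$ and $|\na v|\le Cv$, where $C$ does not depend on the solution.
Global classical solutions exist for all integrable data with $v_0>0$ almost everywhere,
and for all pairs of finite measures with $v_0$ bounded away from zero. If in the latter case
$v_0$ is also bounded above, the maximum of $u$ is at all times comparable to that of the heat
flow of $u_0$.\\
The proof rests on the functionals
\[
 \io \varphi^2\ln\Big(1+\frac u\mu\Big),
\]
used at two levels $\mu$ which are selected by a pigeonhole argument.
\end{abstract}

\section{Introduction}

Cells that move toward a substance of their own production tend to gather, and in mathematical
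models they may do so to the point of forming singularities. If they respond to relative rather
than absolute changes of the signal, as the Weber--Fechner law suggests, one is led to the
following system of Keller--Segel type \cite{KS}:
\begin{align}\label{eq:CT}
 u_t&=\Lap u-\chi\na\cdot\Big(\frac uv\na v\Big),\notag\\
 v_t&=\Lap v-v+u,\\
 \partial_\nu u|_{\partial\Om}&=\partial_\nu v|_{\partial\Om}=0.\notag
\end{align}
Throughout, $\Om\subset\R^2$ is a bounded domain with smooth boundary and $\chi>0$ is a constant.

Whether \eqref{eq:CT} admits blow-up has been investigated for increasing values of $\chi$.
For $\chi<1$, classical solutions are global \cite{Wk} and bounded \cite{Fujie}.
Lankeit \cite{Lankeit} showed that in convex domains the same holds for $\chi<\chi_0$ with some
$\chi_0>1.015$, and Ahn, Kang and Lee \cite{AKL} reached $\chi<2$, again under convexity.
Arbitrary $\chi$ could be treated for an elliptic second equation \cite{FS16}, for widely
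separated time scales \cite{FS18}, or within generalized solution concepts \cite{SW,LW}.
Very recently, Ahn and Hwang \cite{AH} settled the question. They proved global existence and
boundedness for every $\chi>0$ in every smooth bounded planar domain, even for general decaying
sensitivities and in the presence of a fluid. Their theorem concerns data
$u_0\in C^0(\Ombar)$, $v_0\in W^{1,\infty}(\Om)$ with $\inf v_0>0$, and its bound depends on
these data in an unspecified way.

The present article is about the role of the data. We ask whether a bound has to depend on
them at all, how irregular they may be, and how much higher the density can become than under
pure diffusion. Related questions have been answered for other models: see \cite{KurtShen} for
absorbing sets in a parabolic--elliptic variant with logistic source, and
\cite{LankeitRough,Heihoff} for smoothing of rough data under logistic damping, repulsion or
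a smallness condition. For \eqref{eq:CT} with large $\chi$ we know of no such results.

By a \emph{positive solution} in $(0,T)$ we mean a pair of positive functions
$u,v\in C^{2,1}(\Ombar\times(0,T))$ that solves \eqref{eq:CT}. Nothing is required at $t=0$.
The mass $m=\io u(t)$ is constant. We write $\M$ for the set of finite nonnegative Borel measures
on $\Ombar$, with the weak-$*$ topology of $C^0(\Ombar)^*$. As we shall see in
Lemma~\ref{lem:trace}, $v(t)$ always has a limit $v_0\in\M$ as $t\searrow0$.
Our first result is the following.

\begin{theorem}\label{thm:universal}
For all $\chi>0$ and $t_*>0$ there is $C=C(\Om,\chi,t_*)$ such that every positive solution of
\eqref{eq:CT} extends to a positive solution in $(0,\infty)$ and satisfies
\[
 \frac mC\le u\le Cm,\qquad |\na v|\le Cv,\qquad
 \frac1C\le\frac{v}{m+e^{-t}v_0(\Ombar)}\le C
 \qquad\text{in }\Ombar\times[t_*,\infty).
\]
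\end{theorem}

Thus the bounds for $u/m$ and $\na\ln v$ involve no norm of the data, no lower bound for $v_0$,
and not even the mass. This permits us to start from very rough states.

\begin{theorem}\label{thm:rough}
Let $\chi>0$.\\
i) Let $u_0,v_0\in L^1(\Om)$ be nonnegative, with $u_0\not\equiv0$ and $v_0>0$ a.e.\ in
$\{u_0>0\}$. Then \eqref{eq:CT} has a positive solution in $(0,\infty)$ such that
$u(t)\to u_0$ and $v(t)\to v_0$ in $L^1(\Om)$ as $t\searrow0$.\\
ii) Let $u_0,v_0\in\M$, with $u_0\ne0$ and $v_0\ge\eta\,dx$ for some $\eta>0$. Then
\eqref{eq:CT} has a positive solution in $(0,\infty)$ such that $u(t)\to u_0$ and
$v(t)\to v_0$ in $\M$ as $t\searrow0$. Conversely, every positive solution with
$\liminf_{t\searrow0}\min_{\Ombar}v(t)>0$ attains initial data of this kind.
\end{theorem}

If $v_0$ is bounded above and below, we can determine the size of $u$ for all times, up to a
constant factor. Here $e^{t\Lap}$ denotes the Neumann heat semigroup.

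\begin{theorem}\label{thm:heat}
Let $\chi>0$ and $K\ge1$. Let $u_0\in\M$ have mass $m>0$ and let $v_0\in L^\infty(\Om)$ satisfy
$m+\norm{v_0}\le K\operatorname{ess\,inf}v_0$. Then every positive solution in $(0,\infty)$ that
attains these data in $\M$ fulfils
\[
 \frac1C\norm{e^{t\Lap}u_0}\le\norm{u(t)}\le C\norm{e^{t\Lap}u_0}\qquad\text{for all }t>0,
\]
where $C=C(\Om,\chi,K)$. If moreover $v_0\in C^0(\Ombar)$ and $u_0$ has no atoms, there is
exactly one such solution.
\end{theorem}

For the data considered in \cite{Lankeit,AH}, this turns boundedness into the estimate
$\sup_{t>0}\norm{u(t)}\le C\norm{u_0}$. For a Dirac mass it gives the exact rate $1/t$.
There is no restriction on the size of the mass or of the atoms in the estimate.
We do not treat all nonnegative data, however: the case $v_0=0$, for instance, remains open
(see Remark~\ref{rem:open}).

Our method shares several ingredients with \cite{AH}: the splitting of the signal into an old
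and a freshly produced part, the combination of $\ln(1+u/\mu)$ with an inequality of
Trudinger--Moser type, and the idea that a finite mass cannot be present at too many scales.
In \cite{AH} these are applied at the first time at which the density reaches a large value,
and the mass is shown to grow along concentric balls. We instead use no bound on $u$ at earlier
times. We select a density level at which $u$ has little mass at the time of interest, and
transport this information backward by a logarithmic estimate in the manner of Moser
\cite{Moser}. The outcome is the scale-invariant estimate of Lemma~\ref{lem:core}, on which all
three theorems are based.

The article is organized as follows. Section~\ref{sec:start} recalls local solvability and
identifies the initial value of $v$. Section~\ref{sec:linear} collects estimates that do not
refer to the coupling. Theorem~\ref{thm:universal} is proved in Section~\ref{sec:main}, and
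Theorems~\ref{thm:rough} and~\ref{thm:heat} in Section~\ref{sec:rough}.
In Section~\ref{sec:size} we show that the constant in Theorem~\ref{thm:universal} must grow at
least exponentially with $\chi$.

\section{How solutions start and how to continue them}\label{sec:start}

We write $\norm[p]{\cdot}$ for the norm of $L^p(\Om)$ and abbreviate
\[
 b:=\chi\na\ln v,
\]
so that the first equation reads $u_t=\Lap u-\na\cdot(ub)$. The class of positive solutions is
invariant under shifts in time and under $(u,v)\mapsto(\kappa u,\kappa v)$, $\kappa>0$.

For regular data the following is known.

\begin{lemma}\label{lem:local}
Let $q>2$, $0\le u_0\in C^0(\Ombar)$ with $u_0\not\equiv0$, and $v_0\in W^{1,q}(\Om)$ with
$\min_{\Ombar}v_0>0$. There are $\Tmax\in(0,\infty]$ and a unique positive solution in
$(0,\Tmax)$ such that $u,v\in C^0(\Ombar\times[0,\Tmax))$,
$v\in L^\infty_{loc}([0,\Tmax);W^{1,q}(\Om))$, $(u,v)(0)=(u_0,v_0)$, and
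\[
 \text{if }\Tmax<\infty,\text{ then }\norm{u(t)}+\norm[W^{1,q}(\Om)]{v(t)}\to\infty
 \text{ as }t\nearrow\Tmax.
\]
\end{lemma}
\begin{proof}
See \cite[Theorem 2.3 i)]{Lankeit}, where convexity is not needed. Positivity of $u$ is due to the
strong maximum principle.
\end{proof}

Let $G(x,y,t)$ be the Neumann heat kernel of $\Om$, and set
$e^{t\Lap}f=\int G(\cdot,y,t)\,df(y)$ for $f\in\M$. The space
$\D=\{\phi\in C^2(\Ombar):\partial_\nu\phi|_{\partial\Om}=0\}$ is dense in $C^0(\Ombar)$, because
$e^{t\Lap}\phi\to\phi$ uniformly for continuous $\phi$.

\begin{lemma}\label{lem:trace}
For every positive solution in $(0,T)$, $v(t)$ converges in $\M$ to some $v_0$ as $t\searrow0$.
With $h(t):=e^{t(\Lap-1)}v_0$ we have, for $t\in(0,T)$,
\begin{equation}\label{eq:duhamelv}
 v(t)=h(t)+\int_0^te^{(t-s)(\Lap-1)}u(s)\,ds,\qquad
 \io v(t)=(1-e^{-t})m+e^{-t}v_0(\Ombar).
\end{equation}
\end{lemma}
\begin{proof}
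Since $\ddt\io v=m-\io v$, the integral of $v$ stays bounded as $t\searrow0$. For $\phi\in\D$,
\begin{equation}\label{eq:testv}
 \Big|\ddt\io v\phi\Big|\le\big(\norm{\Lap\phi}+\norm{\phi}\big)\io v+m\norm\phi,
\end{equation}
so that $\io v(t)\phi$ converges. This yields $v_0$. In the variation-of-constants formula
on $[\sigma,t]$ we may now let $\sigma\searrow0$, by continuity of $G$ in the first term and by
monotone convergence in the second.
\end{proof}

\section{Some estimates for linear problems and an embedding}\label{sec:linear}

We measure concentration at the scale $R>0$ by
\[
 [f]_R:=\sup_{x\in\Ombar}f\big(\Ombar\cap B_R(x)\big),\qquad f\in\M.
\]
This quantity is nondecreasing in $R$, and $[f]_{2R}\le c[f]_R$ with an absolute constant $c$.

\begin{lemma}\label{lem:kernel}
There is $c=c(\Om)$ such that for all $t\in(0,2]$, $x\in\Ombar$ and $f\in\M$,
\begin{gather}
 \frac1c[f]_{\sqrt t}\le t\norm{e^{t\Lap}f}\le c[f]_{\sqrt t},\qquad
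 e^{t\Lap}f\ge\frac1{ct}e^{-c/t}f(\Ombar),\label{eq:k1}\\
 \int\big(|\na_xG|+|\na_yG|\big)(x,y,t)\,df(y)\le ct^{-\frac32}[f]_{\sqrt t},\qquad
 \io\big(|\na_xG|+|\na_yG|\big)(x,y,t)\,dy\le ct^{-\frac12}.\label{eq:k2}
\end{gather}
\end{lemma}
\begin{proof}
The kernel is symmetric, and for $t\le2$ it obeys the classical Gaussian bounds
\[
 \frac1{c_1t}e^{-c_1|x-y|^2/t}\le G(x,y,t)\le\frac{c_1}te^{-|x-y|^2/(c_1t)},\qquad
 |\na_xG(x,y,t)|\le\frac{c_1}{t^{3/2}}e^{-|x-y|^2/(c_1t)}
\]
with $c_1=c_1(\Om)$; see \cite{Wang,GS} for the first and \cite{EI} for the second.
The lower estimates follow at once. For the upper ones, sum over a grid of squares of side
$\sqrt t/2$.
\end{proof}

A drift of size $t^{-1/2}$ displaces mass by no more than diffusion does. It therefore changes
the smoothing effect of the heat equation only by a constant, even if its coefficient is large.

\begin{lemma}\label{lem:drift}
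For each $B>0$ there is $\Gamma=\Gamma(\Om,B)$ with the following property. Let $T\le1$ and let
$b\in C^{1,0}(\Ombar\times(0,T];\R^2)$ satisfy $b\cdot\nu|_{\partial\Om}=0$ and
$|b|\le Bt^{-1/2}$. Let $0\le u\in C^{2,1}(\Ombar\times(0,T])$ solve
$u_t=\Lap u-\na\cdot(ub)$, $\partial_\nu u|_{\partial\Om}=0$, with $u(t)\to u_0$ in $\M$ as
$t\searrow0$. Then for all $t\in(0,T]$,
\[
 \frac1\Gamma[u_0]_{\sqrt t}\le t\norm{u(t)}\le\Gamma[u_0]_{\sqrt t}
 \qquad\text{and}\qquad
 \sqrt t\,\Big\|\na\int_0^te^{(t-s)(\Lap-1)}u(s)\,ds\Big\|_\infty\le\Gamma[u_0]_{\sqrt t}.
\]
\end{lemma}
\begin{proof}
Fix $t$ and put $u(0):=u_0$. The function $N(s):=\norm{e^{(2t-s)\Lap}u(s)}$ is continuous on
$[0,t]$, and by \eqref{eq:k1} it is comparable to $t^{-1}[u(s)]_{\sqrt t}$. According to
\eqref{eq:k2},
\[
 \big|\partial_s\big(e^{(2t-s)\Lap}u(s)\big)(x)\big|
 =\Big|\io\na_yG(x,y,2t-s)\cdot(ub)(y,s)\,dy\Big|\le\frac{c_1B}{\sqrt{st}}N(s)
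\]
with $c_1=c_1(\Om)$. Gronwall's lemma, applied forward and backward, gives
$e^{-2c_1B}N(0)\le N(s)\le e^{2c_1B}N(0)$. Hence, with $c_2=c_2(\Om,B)$,
\begin{equation}\label{eq:uloc}
 \frac1{c_2}[u_0]_{\sqrt t}\le[u(s)]_{\sqrt t}\le c_2[u_0]_{\sqrt t}\qquad\text{for all }s\in[0,t].
\end{equation}
Since $[u(t)]_{\sqrt t}\le\pi t\norm{u(t)}$, the lower estimate follows.

Next let $S:=\max_{s\in[t/2,t]}(s-\frac t2)\norm{u(s)}$, which is finite. For
$0<\sigma<s$ we have
\begin{equation}\label{eq:duhamelu}
 u(s)=e^{(s-\sigma)\Lap}u(\sigma)+\int_\sigma^s\io\na_yG(\cdot,y,s-r)\cdot(ub)(y,r)\,dy\,dr.
\end{equation}
Given $s\in(\frac t2,t]$ and $\theta\in(0,\frac12]$, we use this with $d=s-\frac t2$ and
$\sigma=s-\theta d$. On $[\sigma,s]$ we have $u\le2S/d$ and $|b|\le Bd^{-1/2}$. Thus
\eqref{eq:k1}, \eqref{eq:k2} and \eqref{eq:uloc} show that
\[
 d\norm{u(s)}\le\frac{cc_2}\theta[u_0]_{\sqrt t}+4cB\sqrt\theta\,S .
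\]
We choose $\theta$ so small that $4cB\sqrt\theta\le\frac12$, take the supremum over $s$, and obtain
$\frac t2\norm{u(t)}\le S\le2cc_2\theta^{-1}[u_0]_{\sqrt t}$.

Finally, by \eqref{eq:k2} the gradient in question is bounded by
\[
 c\int_0^{t/2}(t-s)^{-\frac32}[u(s)]_{\sqrt t}\,ds+c\int_{t/2}^t(t-s)^{-\frac12}\norm{u(s)}\,ds,
\]
and both integrals are controlled by what has just been shown.
\end{proof}

When $v_0$ is merely a measure we shall need a variant of Hamilton's gradient estimate
\cite{Hamilton}. As $\Om$ need not be convex, we include a proof.

\begin{lemma}\label{lem:hamilton}
For each $L>0$ there is $C=C(\Om,L)$ such that, whenever $\eta>0$ and $f\in\M$ satisfy
$f\ge\eta\,dx$ and $f(\Ombar)\le L\eta$,
\[
 \norm{\na\ln e^{t\Lap}f}^2\le\frac Ct\ln\frac et\qquad\text{for all }t\in(0,1].
\]
\end{lemma}
\begin{proof}
First let $H$ be a smooth positive solution of the Neumann heat equation on
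$\Ombar\times[0,\tau]$ such that $w:=\ln H$ takes values in $[-\Lambda,0]$, where $\Lambda\ge1$
and $\tau\Lambda\le1$. We claim that $P:=|\na w|^2$ satisfies $tP\le2A\Lambda$ with some
$A=A(\Om)$.

For $\mathcal L:=\partial_t-\Lap-2\na w\cdot\na$ we have $\mathcal Lw=-P$ and
$\mathcal LP=-2|D^2w|^2$. The boundary condition implies $\partial_\nu P\le2\kappa P$ on
$\partial\Om$, where $\kappa$ bounds the curvature \cite[Lemma 4.2]{MS}. Fix a smooth
$\omega\ge1$ with $\partial_\nu\omega=-(2\kappa+1)\omega$ on $\partial\Om$. Using
$|\na P|\le2|D^2w|\sqrt P$ and Young's inequality, we find $c_1=c_1(\Om)$ with
\[
 \mathcal L(\omega P)=-2\omega|D^2w|^2-2\na\omega\cdot\na P-P\Lap\omega-2P\na w\cdot\na\omega
 \le c_1\big(P+P^{3/2}\big).
\]
Choose $A>\norm\omega+c_1+c_1\sqrt{2A}$ and let $F:=t\omega P+Aw$, so that $F\le0$ at $t=0$.
Suppose that $F$ attains the value $A$ for the first time at $(x_1,t_1)$. There
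$A\le t_1\omega P\le2A\Lambda$, so $P>0$ and $t_1\sqrt P\le\sqrt{2A}$. If $x_1\in\partial\Om$,
then $\partial_\nu F\le-t_1\omega P<0$, which is impossible at a maximum. If $x_1\in\Om$, then
\[
 0\le\mathcal LF\le P\big(\norm\omega+c_1+c_1\sqrt{2A}-A\big)<0,
\]
which is impossible as well. Hence $F<A$, and the claim follows.

Now $\eta\le e^{s\Lap}f\le2cL\eta/t$ for $s\in[\frac t2,t]$ by \eqref{eq:k1}. After normalization,
the claim applies on this interval with $\Lambda=1+\ln(2cL/t)$, provided that $t$ is below a
threshold depending on $\Om$ and $L$. For the remaining $t\le1$ we use
$|\na\ln e^{t\Lap}f|\le cLt^{-3/2}$, which is contained in \eqref{eq:k2}.
\end{proof}

The last preparation is a scaled form of Trudinger's inequality.

\begin{lemma}\label{lem:trudinger}
For each $A>0$ there is $C=C(\Om,A)$ such that, for all $R\in(0,1]$ and
$0\le\psi\in W^{1,2}(\Om)$,
\[
 \io|\na\psi|^2\le A\quad\text{and}\quad\io\psi^2\le R^2
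 \qquad\text{imply}\qquad\io(e^\psi-1)^2\le CR^2.
\]
\end{lemma}
\begin{proof}
There is an absolute constant $c_1$ such that
$\norm[L^k(\R^2)]{f}\le c_1\sqrt k\,\norm[L^2(\R^2)]{\na f}^{1-2/k}\norm[L^2(\R^2)]f^{2/k}$ for all
$k\ge2$ and $f\in W^{1,2}(\R^2)$, see \cite{Ozawa}. By means of an extension operator that is
bounded in both $L^2$ and $W^{1,2}$, we infer that $\io\psi^k\le(c_2\sqrt k)^kR^2$ with
$c_2=c_2(\Om,A)$. It remains to note that $(e^\psi-1)^2\le\sum_{k\ge2}(2\psi)^k/k!$ and that
$\sum_k(2c_2\sqrt k)^k/k!$ converges.
\end{proof}

\section{The logarithmic functionals. Proof of Theorem \ref{thm:universal}}\label{sec:main}

Up to Lemma~\ref{lem:core} we consider a positive solution in $(0,T)$, a time $t_0<T$ with
$t_0\le1$, and numbers $K\ge1$ and $\rho>0$ with $\rho^2\le t_0/2$. We assume that the function
$h$ from Lemma~\ref{lem:trace} satisfies
\begin{equation}\label{eq:hyp}
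 h\ge\frac mK\qquad\text{and}\qquad|\na h|\le\frac K\rho\,h\qquad
 \text{in }\Ombar\times[t_0-\rho^2,t_0].
\end{equation}
By homogeneity we may and do suppose that $m=1$. The constants $C_1,C_2,\dots$ depend on $\Om$,
$\chi$ and $K$ only. For $\sigma\in[t_0-\rho^2,t_0)$ let
\[
 z_\sigma(t):=\int_\sigma^te^{(t-s)(\Lap-1)}u(s)\,ds,\qquad t\in[\sigma,t_0],
\]
be the signal produced after time $\sigma$. We begin by splitting the drift into a bounded part and
a part of finite energy. This is where the logarithmic form of the sensitivity enters.

\begin{lemma}\label{lem:split}
i) For $t_0-\rho^2\le\sigma<t\le t_0$,
\begin{equation}\label{eq:split}
 |b(t)|\le\frac{C_1}{\sqrt{t-\sigma}}+\chi\,\big|\na\ln(1+Kz_\sigma(t))\big|.
\end{equation}
ii) If $0<2R^2\le\rho^2$, there is a function $g$ such that
\begin{equation}\label{eq:g}
 |b|^2\le\frac{C_2}{R^2}+g^2\quad\text{in }\Om\times[t_0-R^2,t_0]
 \qquad\text{and}\qquad\int_{t_0-R^2}^{t_0}\io g^2\le C_2R^2.
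\end{equation}
\end{lemma}
\begin{proof}
i) By \eqref{eq:duhamelv} and \eqref{eq:k2}, the function $v-h-z_\sigma$ is nonnegative and its
gradient is bounded by $c\int_0^\sigma(t-s)^{-3/2}ds\le2c(t-\sigma)^{-1/2}$. Since
$v\ge h+z_\sigma\ge\frac1K+z_\sigma$ and $t-\sigma\le\rho^2$, we obtain
\[
 \frac{|\na v|}v\le\frac{K+2cK}{\sqrt{t-\sigma}}+\frac{K|\na z_\sigma|}{1+Kz_\sigma}.
\]
ii) Take $\sigma=t_0-2R^2$ and $z=z_\sigma$. Then $z_t=\Lap z-z+u$, $z(\sigma)=0$ and
$\io z(t)\le t-\sigma\le2R^2\le1$. Integration by parts gives
\[
 \ddt\io\ln(1+Kz)\ge\io|\na\ln(1+Kz)|^2-K\io z,
\]
and hence
\[
 \int_\sigma^{t_0}\io|\na\ln(1+Kz)|^2\le K\io z(t_0)+K\int_\sigma^{t_0}\io z\le4KR^2.
\]
In view of i), we can take $g=\sqrt2\chi|\na\ln(1+Kz)|$.
\end{proof}

We turn to the functionals announced in the abstract. For $\mu>0$ let
$\psi_\mu:=\ln(1+\frac u\mu)$.

\begin{lemma}\label{lem:log}
For all $\mu>0$ and $\varphi\in C^1(\Ombar)$,
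\[
 \ddt\io\varphi^2\psi_\mu\ge\frac12\io\varphi^2|\na\psi_\mu|^2
 -2\io\varphi^2\Big(\frac u{u+\mu}\Big)^2|b|^2-5\io|\na\varphi|^2 .
\]
\end{lemma}
\begin{proof}
With $\beta:=\frac u{u+\mu}b$, testing the first equation by $\varphi^2/(u+\mu)$ leads to
\[
 \ddt\io\varphi^2\psi_\mu=\io\varphi^2|\na\psi_\mu|^2-\io\varphi^2\beta\cdot\na\psi_\mu
 -2\io\varphi\na\varphi\cdot\na\psi_\mu+2\io\varphi\,\beta\cdot\na\varphi.
\]
Young's inequality, applied to each of the last three terms, proves the claim.
\end{proof}

At the level $\mu=R^{-2}$, this inequality shows that shortly before $t_0$ there is a moment at
which the cells are spread out on the scale $R$.

\begin{lemma}\label{lem:goodtime}
If $0<2R^2\le\rho^2$, there is $s\in[t_0-R^2,t_0-\frac12R^2]$ such that $\io u^2(s)\le C_3R^{-2}$.
\end{lemma}
\begin{proof}
Let $\mu=R^{-2}$, $\psi=\psi_\mu$ and $\varphi=1$. Each of the functions $\psi$, $\psi^2$ and
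$(\frac u{u+\mu})^2$ is bounded by $R^2u$, so its integral is at most $R^2$. Lemma~\ref{lem:log}
and \eqref{eq:g} therefore yield
\[
 \frac12\int_{t_0-R^2}^{t_0}\io|\na\psi|^2\le\io\psi(t_0)
 +2\int_{t_0-R^2}^{t_0}\Big(C_2+\io g^2\Big)\le(1+4C_2)R^2.
\]
Thus $\io|\na\psi(s)|^2\le4(1+4C_2)$ for some $s$ in the stated interval. As $e^\psi-1=R^2u$,
the assertion follows from Lemma~\ref{lem:trudinger}.
\end{proof}

This alone is not sufficient, because $C_3$ is large. Smallness comes from a second, much lower
level $\mu$, together with a suitable choice of $R$.

\begin{lemma}\label{lem:small}
For each $\delta>0$ there is $\gamma=\gamma(\Om,\chi,K,\delta)>0$ such that one can find $R$ and
$s$ with
\[
 \gamma\rho^2\le R^2\le\tfrac12\rho^2,\qquad t_0-R^2\le s\le t_0-\tfrac12R^2
 \qquad\text{and}\qquad[u(s)]_R\le\delta.
\]
\end{lemma}
\begin{proof}
Let $\eps\in(0,1)$, to be fixed below, and $\mu_*:=2\eps/\rho^2$. Since
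$\int_0^\infty\ln_+(a/\mu)\,d\mu=a$ for $a>0$, we have
\[
 \int_0^\infty\io\ln_+\frac{u(x,t_0)}\mu\,dx\,d\mu=1
 =\int_{\mu_*}^{e^{1/\eps}\mu_*}\frac\eps\mu\,d\mu.
\]
Consequently there is $\mu\in[\mu_*,e^{1/\eps}\mu_*]$ such that
\begin{equation}\label{eq:pigeon}
 \io\ln_+\frac{u(t_0)}\mu\le\frac\eps\mu=:R^2 .
\end{equation}
This $R$ satisfies $\frac12e^{-1/\eps}\rho^2\le R^2\le\frac12\rho^2$. Let $s$ be the corresponding
time from Lemma~\ref{lem:goodtime}.

Given $x\in\Ombar$, choose $\varphi\in C^1(\R^2;[0,1])$ with $\varphi=1$ in $B_R(x)$, $\varphi=0$
outside $B_{2R}(x)$ and $|\na\varphi|\le2/R$. By Lemma~\ref{lem:log} and \eqref{eq:g},
\[
 \ddt\io\varphi^2\psi_\mu\ge-8\pi C_2-2\io g^2-80\pi\qquad\text{on }[s,t_0].
\]
We integrate, and use $\psi_\mu\le\ln2+\ln_+(u/\mu)$ and \eqref{eq:pigeon} at time $t_0$, to obtain
\[
 \int_{\Om\cap B_R(x)}\ln\Big(1+\frac{R^2u(s)}\eps\Big)
 \le\big(4\pi\ln2+1+8\pi C_2+2C_2+80\pi\big)R^2=:C_4R^2 .
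\]
The constant $C_4$ does not depend on $\eps$. The set
$E:=\{y\in\Om\cap B_R(x):R^2u(y,s)>\sqrt\eps\}$ has measure at most
$C_4R^2/\ln(1+\eps^{-1/2})$, and so
\[
 \int_{\Om\cap B_R(x)}u(s)\le\pi\sqrt\eps+|E|^{\frac12}\norm[2]{u(s)}
 \le\pi\sqrt\eps+\Big(\frac{C_3C_4}{\ln(1+\eps^{-1/2})}\Big)^{\frac12}.
\]
It suffices to fix $\eps$ so small that the right-hand side is at most $\delta$.
\end{proof}

That small local mass prevents collapse is a familiar principle in planar chemotaxis systems
(compare \cite{FS16}). In our setting it follows from Lemma~\ref{lem:drift}, and it completes the
central estimate, which we state for general $m$.

\begin{lemma}\label{lem:core}
There is $C=C(\Om,\chi,K)$ such that \eqref{eq:hyp} implies
\[
 \norm{u(t_0)}\le\frac{Cm}{\rho^2}\qquad\text{and}\qquad\norm{b(t_0)}\le\frac C\rho.
\]
\end{lemma}
\begin{proof}
Let $m=1$, let $\Gamma$ be the constant of Lemma~\ref{lem:drift} for $B=2C_1$, and put
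$\delta:=C_1/(2\chi K\Gamma)$. Take $\gamma$, $R$ and $s$ from Lemma~\ref{lem:small}. The function
$y(t):=\sqrt{t-s}\,\norm{b(t)}$ is continuous on $[s,t_0]$ with $y(s)=0$.

Suppose that $y\le2C_1$ on $[s,t]$ for some $t\in(s,t_0]$. Then Lemma~\ref{lem:drift} applies with
initial time $s$. Since $t-s\le R^2$, it gives
\begin{equation}\label{eq:boot}
 (t-s)\norm{u(t)}\le\Gamma\delta\qquad\text{and}\qquad
 \sqrt{t-s}\,\norm{\na z_s(t)}\le\Gamma\delta .
\end{equation}
By \eqref{eq:split} with $\sigma=s$, we conclude that
$y(t)\le C_1+\chi K\Gamma\delta=\frac32C_1$. Hence $y$ never reaches the value $2C_1$, and
\eqref{eq:boot} holds for $t=t_0$. Because $t_0-s\ge\frac12\gamma\rho^2$, both estimates follow.
\end{proof}

We now drop the standing assumptions. After a waiting time, every solution satisfies
\eqref{eq:hyp} with a constant of our choosing, since by then the cells have produced enough signal.
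Lower bounds for $v$ of this origin were used by Fujie \cite{Fujie}.

\begin{lemma}\label{lem:upper}
For each $t_*>0$ there is $C=C(\Om,\chi,t_*)$ such that every positive solution in $(0,T)$ satisfies
\[
 u\le Cm,\qquad|\na v|\le Cv,\qquad\frac1C\le\frac v{m+e^{-t}v_0(\Ombar)}\le C
 \qquad\text{in }\Ombar\times[t_*,T).
\]
Moreover, it extends to a positive solution in $(0,\infty)$.
\end{lemma}
\begin{proof}
Let $\tau:=\frac12\min\{t_*,1\}$ and $t\in[t_*,T)$. By \eqref{eq:duhamelv},
$I:=\io v(t-\tau)\ge(1-e^{-\tau})m$. We shift time so that $t-\tau$ becomes the origin. The
corresponding function $h(s)=e^{s(\Lap-1)}v(t-\tau)$ satisfies $h\ge I/c_1$ and $|\na h|\le c_1I$
for $s\in[\frac\tau2,\tau]$ by Lemma~\ref{lem:kernel}, where $c_1=c_1(\Om,\tau)$. Thus
\eqref{eq:hyp} holds with $t_0=\tau$, $\rho^2=\frac\tau2$ and some $K=K(\Om,\tau)$, and
Lemma~\ref{lem:core} yields the first two bounds.

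Any two points of $\Ombar$ can be joined in $\Ombar$ by a curve of uniformly bounded length.
The gradient bound therefore makes $v(t)$ comparable to $\io v(t)$, and the third estimate
follows from \eqref{eq:duhamelv}. Finally, we restart the solution at any positive time by
Lemma~\ref{lem:local}. The bounds just proved rule out $\Tmax<\infty$.
\end{proof}

\begin{lemma}\label{lem:schauder}
For each $t_*>0$ there are $\alpha\in(0,1)$ and $C>0$, depending on $\Om$, $\chi$ and $t_*$ only,
such that every positive solution in $(0,\infty)$ satisfies, for all $t\ge t_*$,
\[
 \norm[C^{2+\alpha,1+\frac\alpha2}(\Ombar\times{[t,t+1]})]{u}\le Cm,\qquad
 \norm[C^{2+\alpha,1+\frac\alpha2}(\Ombar\times{[t,t+1]})]{v}\le C\big(m+e^{-t}v_0(\Ombar)\big).
\]
\end{lemma}
\begin{proof}
We may assume $t_*\le1$. Let $U:=u/m$ and $V:=v/(m+e^{-t}v_0(\Ombar))$. On
$[t-\frac{t_*}2,t+1]$, Lemma~\ref{lem:upper} bounds $U$, $V$, $1/V$ and $b=\chi\na\ln V$, and we have
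\[
 U_t=\Lap U-\na\cdot(Ub),\qquad V_t=\Lap V-V+\kappa U\qquad\text{with some }\kappa\in(0,1].
\]
H\"older estimates up to the boundary for equations in divergence form \cite{PV} give a
$C^{\alpha,\frac\alpha2}$ bound for $U$ on a slightly shorter interval. The Schauder estimates
\cite[Theorem IV.5.3]{LSU}, used with a cut-off in time, then apply first to $V$. They provide
H\"older bounds for $b$ and $\na\cdot b$, and so they apply to $U$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
In view of Lemma~\ref{lem:upper}, only the lower bound for $u$ is missing. Let
$\tau:=\frac12\min\{t_*,1\}$ and $t\ge t_*$. By Lemmas~\ref{lem:upper} and~\ref{lem:schauder},
$u\le c_1m$ and $\frac14|b|^2+\frac12|\na\cdot b|\le c_1$ on $[t-\tau,t]$, with
$c_1=c_1(\Om,\chi,t_*)$. The function $f=\sqrt u$ satisfies
\[
 f_t=\Lap f+\frac{|\na f|^2}f-b\cdot\na f-\frac12f\,\na\cdot b\ge\Lap f-c_1f .
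\]
Comparison and \eqref{eq:k1} provide $c_2=c_2(\Om,\chi,t_*)>0$ such that
$f(t)\ge c_2\io f(t-\tau)\ge c_2m/\sqrt{c_1m}$.
\end{proof}

\section{Rough initial data. Proofs of Theorems \ref{thm:rough} and \ref{thm:heat}}\label{sec:rough}

The estimates obtained so far give compactness for positive times. What needs an argument is that
the initial value of $u$ is not lost in the limit. If $v_0$ is bounded below, the scale invariance
of Lemma~\ref{lem:core} makes the drift integrable near $t=0$.

\begin{lemma}\label{lem:initialdrift}
Let $(u,v)$ be a positive solution in $(0,\infty)$ with $v_0\ge\eta\,dx$ for some $\eta>0$, and let
$t\in(0,1]$.\\
i) If $m+v_0(\Ombar)\le L\eta$, then $\norm{b(t)}^2\le\frac Ct\ln\frac et$ with $C=C(\Om,\chi,L)$.\\
ii) If $v_0\in L^\infty(\Om)$ and $m+\norm{v_0}\le L\eta$, then $\norm{b(t)}^2\le\frac Ct$ with
$C=C(\Om,\chi,L)$.
\end{lemma}
\begin{proof}
In both cases $h\ge\eta/e\ge m/(eL)$ on $(0,1]$. In case i), Lemma~\ref{lem:hamilton} shows that
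\eqref{eq:hyp} holds with $t_0=t$, $\rho^2=t/(2\ln\frac et)$ and some $K=K(\Om,L)$. In case ii),
\eqref{eq:k2} gives $|\na\ln h(s)|\le cLs^{-1/2}$, so that we can take $\rho^2=t/2$. Now apply
Lemma~\ref{lem:core}.
\end{proof}

Without such a lower bound we have no control of the drift near $t=0$. We then use a one-sided
estimate for $u^pv^q$ of the kind introduced in \cite{SW,LW}, and combine it with conservation of
mass, as in \cite{LW}.

\begin{lemma}\label{lem:super}
Let $p\in(0,\frac12)$ satisfy $p(1+\chi)^2<1-p$. There is $C=C(\chi,p)$ such that for every positive
solution and every $\varphi\in C^1(\Ombar)$,
\[
 \ddt\io\varphi^2u^pv^{\frac12}\ge-C\io\big(\varphi^2+|\na\varphi|^2\big)u^pv^{\frac12}.
\]
\end{lemma}
\begin{proof}
Write $\Phi=u^pv^{1/2}$, $X=\na\ln u$ and $Y=\na\ln v$. Integrating by parts in both equations, we
find
\[
 \ddt\io\varphi^2\Phi=\io\varphi^2\Phi\,Q(X,Y)
 -2\io\varphi\Phi\,\na\varphi\cdot\Big(pX-p\chi Y+\frac12Y\Big)
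 +\frac12\io\varphi^2\Phi\Big(\frac uv-1\Big),
\]
where
\[
 Q(X,Y)=p(1-p)|X|^2-p\big(1+\chi(1-p)\big)X\cdot Y+\Big(\frac14+\frac{p\chi}2\Big)|Y|^2 .
\]
The condition on $p$ makes $Q$ positive definite, so the claim follows from Young's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rough}]
In both cases $u_{0k}:=e^{\Lap/k}u_0$ and $v_{0k}:=e^{\Lap/k}v_0$, $k\in\mathbb N$, are smooth and
positive, and have the same masses as $u_0$ and $v_0$. Let $(u_k,v_k)$ be the solutions of
Lemma~\ref{lem:local} with these data. By Theorem~\ref{thm:universal} and
Lemma~\ref{lem:schauder}, they are global, and a subsequence converges in
$C^{2,1}_{loc}(\Ombar\times(0,\infty))$ to a positive solution $(u,v)$ of mass $m=u_0(\Ombar)$.
The right-hand side of \eqref{eq:testv} is bounded uniformly in $k$ and $t$. Hence
$v(t)\to v_0$ in $\M$, and \eqref{eq:duhamelv} holds with the given $v_0$.

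ii) Here $v_{0k}\ge\eta$. For $\phi\in\D$ and $t\le1$, Lemma~\ref{lem:initialdrift} i) gives
\begin{equation}\label{eq:testu}
 \Big|\ddt\io u_k\phi\Big|\le m\norm{\Lap\phi}
 +c_1m\norm{\na\phi}\Big(\frac1t\ln\frac et\Big)^{\frac12}
\end{equation}
with $c_1$ independent of $k$. The right-hand side is integrable over $(0,1)$. We integrate over
$(0,t)$, let $k\to\infty$, and conclude that $u(t)\to u_0$ in $\M$.

Conversely, if a positive solution satisfies $\liminf_{t\searrow0}\min_{\Ombar}v(t)>0$, then the
measure $v_0$ of Lemma~\ref{lem:trace} dominates $\eta\,dx$ for some $\eta>0$. Therefore
\eqref{eq:testu} holds for $u$ itself, and $u(t)$ converges in $\M$ to a measure of mass $m$.

i) From \eqref{eq:duhamelv} we get $v(t)\to v_0$ in $L^1(\Om)$, and thus
$v^{1/2}(t)\to v_0^{1/2}$ in $L^2(\Om)$. Fix $p$ as in Lemma~\ref{lem:super}. By H\"older's
inequality, $\io u_k^pv_k^{1/2}$ is bounded uniformly in $k$ and $t$. Moreover, $u_{0k}^p\to u_0^p$ in
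$L^{1/p}(\Om)\subset L^2(\Om)$ and $v_{0k}^{1/2}\to v_0^{1/2}$ in $L^2(\Om)$. So
Lemma~\ref{lem:super} yields, in the limit $k\to\infty$,
\begin{equation}\label{eq:onesided}
 \io\varphi^2u^p(t)v^{\frac12}(t)\ge\io\varphi^2u_0^pv_0^{\frac12}-C_\varphi t
 \qquad\text{for all }t>0\text{ and }\varphi\in C^1(\Ombar).
\end{equation}
Let $t_j\searrow0$. All the functions $u^p(t_j)$ have norm $m^p$ in $L^{1/p}(\Om)$, so along a
subsequence they converge weakly to some $U\ge0$ with $\norm[1/p]U\le m^p$. By \eqref{eq:onesided},
$Uv_0^{1/2}\ge u_0^pv_0^{1/2}$ a.e. The assumption on $v_0$ turns this into $U\ge u_0^p$ a.e.
Since $\norm[1/p]{u_0^p}=m^p$, we must have $U=u_0^p$. The norms converge as well, and uniform
convexity shows that $u^p(t_j)\to u_0^p$ strongly in $L^{1/p}(\Om)$. Hence $u(t_j)\to u_0$ in
$L^1(\Om)$ along the subsequence. As $(t_j)$ was arbitrary, the proof is complete.
\end{proof}

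\begin{proof}[Proof of Theorem \ref{thm:heat}]
By Lemma~\ref{lem:initialdrift} ii), we have $|b|\le Bt^{-1/2}$ on $(0,1]$ with $B=B(\Om,\chi,K)$.
Lemma~\ref{lem:drift} and \eqref{eq:k1} then show that for $t\le1$ both $\norm{u(t)}$ and
$\norm{e^{t\Lap}u_0}$ are comparable to $t^{-1}[u_0]_{\sqrt t}$. For $t\ge1$ both are comparable to
$m$, the former by Theorem~\ref{thm:universal}.

Now let $v_0$ be continuous and let $u_0$ have no atoms. Existence is contained in
Theorem~\ref{thm:rough} ii). By compactness of $\Ombar$, $[u_0]_R\to0$ as $R\searrow0$.
Furthermore, $\sqrt t\,\norm{\na h(t)}\to0$ as $t\searrow0$. Indeed,
$\na e^{t\Lap}\phi=\na\phi+\int_0^t\na e^{s\Lap}\Lap\phi\,ds$ stays bounded for $\phi\in\D$, and
$\sqrt t\,\norm{\na e^{t\Lap}(v_0-\phi)}\le c\norm{v_0-\phi}$. Since $v\ge e^{-1}\min v_0$ on
$(0,1]$, Lemma~\ref{lem:drift} and \eqref{eq:duhamelv} imply that for any two solutions $(u,v)$ and
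$(\hat u,\hat v)$ with these data,
\[
 \omega(\tau):=\sup_{0<t\le\tau}\Big(\sqrt t\,\norm{b(t)}+t\norm{\hat u(t)}\Big)\to0
 \qquad\text{as }\tau\searrow0 .
\]
Fix $\tau\le1$ and let $Z:=\sup_{0<t\le\tau}\norm[1]{u(t)-\hat u(t)}\le2m$. For $t\le\tau$,
\eqref{eq:duhamelv} and \eqref{eq:k2} give $\norm[1]{(v-\hat v)(t)}\le tZ$ and
$\norm[1]{\na(v-\hat v)(t)}\le2c\sqrt tZ$. From
\[
 b-\hat b=\frac{\chi\na(v-\hat v)-(v-\hat v)\hat b}v
\]
we obtain $\norm[1]{(b-\hat b)(t)}\le c_1\sqrt tZ$ with $c_1$ independent of $\tau$. Therefore
\[
 \norm[1]{(ub-\hat u\hat b)(t)}\le\norm{b(t)}Z+\norm{\hat u(t)}\norm[1]{(b-\hat b)(t)}
 \le(1+c_1)\,\omega(\tau)\,t^{-\frac12}Z .
\]
Because $\norm[1]{(ub)(t)}\le Bmt^{-1/2}$, formula \eqref{eq:duhamelu} remains valid with
$\sigma=0$. Subtracting the formulas for $u$ and $\hat u$ and using \eqref{eq:k2}, we arrive at
\[
 Z\le c(1+c_1)\,\omega(\tau)Z\,\sup_{t\le\tau}\int_0^t(t-r)^{-\frac12}r^{-\frac12}\,dr
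 =\pi c(1+c_1)\,\omega(\tau)Z .
\]
Thus $Z=0$ for small $\tau$, and the two solutions agree on $(0,\tau]$. By Lemma~\ref{lem:local}
they agree for all later times.
\end{proof}

\section{How large the constant has to be}\label{sec:size}

The constant in Theorem~\ref{thm:universal} is independent of the solution, but it cannot be
independent of $\chi$. The obstruction comes from least-energy solutions with large exponent, which
we estimate in the way Ren and Wei \cite{RW} did for the Dirichlet problem.

\begin{proposition}\label{prop:steady}
There are $a>0$ and $\chi_1>1$, depending only on $\Om$, such that for each $\chi\ge\chi_1$ the
system \eqref{eq:CT} has a positive stationary solution with $\norm u\ge e^{a\chi}m$.
\end{proposition}
\begin{proof}
The constants $c_i$ will depend on $\Om$ only. By compactness of the embedding, the infimum
$S:=\inf_{f\ne0}\norm[W^{1,2}(\Om)]f^2/\norm[\chi+1]f^2$ is attained by a nonnegative function.
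A multiple $v$ of it is a positive classical solution of $-\Lap v+v=v^\chi$,
$\partial_\nu v|_{\partial\Om}=0$, with $\io v^{\chi+1}=S^{(\chi+1)/(\chi-1)}$. Together with
$u:=v^\chi$ it forms a stationary solution of \eqref{eq:CT}.

Fix $B_r(x_0)\subset\Om$ and consider $f(x)=\min\{\chi,\ln_+(r/|x-x_0|)\}$. Then
$\norm[W^{1,2}(\Om)]f^2\le c_1\chi$ and
$\norm[\chi+1]f^2\ge\chi^2(\pi r^2e^{-2\chi})^{2/(\chi+1)}\ge\chi^2/c_1$. Hence $S\le c_1^2/\chi$,
and for large $\chi$ H\"older's inequality gives
\[
 m=\io v^\chi\le|\Om|^{\frac1{\chi+1}}S^{\frac\chi{\chi-1}}\le\frac{c_2}\chi .
\]
On the other hand, $\io v=\io v^\chi$ forces $\norm v\ge1$. Since
$v=\int_0^\infty e^{t(\Lap-1)}u\,dt$, it follows from \eqref{eq:k1} that
\[
 1\le\int_0^\infty e^{-t}\min\Big\{\norm u,\;cm\Big(1+\frac1t\Big)\Big\}\,dt
 \le c_3m\Big(1+\ln\Big(1+\frac{\norm u}m\Big)\Big).
\]
Thus $\ln(1+\norm u/m)\ge\chi/(c_2c_3)-1$, which proves the assertion.
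\end{proof}

\begin{remark}\label{rem:open}
The following questions are not answered here.\\
i) The most complete form of Theorem~\ref{thm:rough} would allow arbitrary $u_0,v_0\in\M$ with
$u_0\neq0$. For such data, Theorem~\ref{thm:universal} still produces a global classical limit of
approximate solutions, with the correct mass and the correct initial value of $v$. We cannot show in
general that it attains $u_0$, because the constant in Lemma~\ref{lem:core} deteriorates too quickly
as $K\to\infty$. For the same reason we obtain no polynomial bound for $C(\Om,\chi,t_*)$ as
$t_*\searrow0$.\\
ii) The constant furnished by our proof grows much faster in $\chi$ than the lower bound of
Proposition~\ref{prop:steady}. We do not know whether $e^{C\chi}$ is the true order.\\
iii) Uniqueness is open if $u_0$ has large atoms.
\end{remark}

\end{document}
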